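\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Fully nonlinear equations]{On fully nonlinear equations in the Dunkl setting -- the Evans--Krylov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\subset\RN$ be a root system with reflection group $G$. The Dunkl Laplacian is a weighted trace of the extended Hessian $\cH u$, which consists of $\nabla^2u$ and one differential-difference term for each reflection. We prove that for every concave, uniformly elliptic, $G$-invariant function $F$ and all small $\beta>0$ the map $u\mapsto u-F(\cH u)$ is a bijection between the $G$-invariant parts of the Lipschitz spaces $\Lambda^{\beta+2}$ and $\Lambda^\beta$. The main step is an Evans--Krylov estimate which holds across all walls and corners of the Weyl chambers. We also prove a Krylov--Safonov estimate, for which no invariance is needed.
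\end{abstract}

\maketitle

\section{Introduction}

For a non-integer $\beta>0$, the Lipschitz space $\Lambda^\beta=\Lambda^\beta(\RN)$ consists of the functions whose derivatives of order at most $[\beta]$ are bounded, those of order $[\beta]$ being H\"older continuous with exponent $\beta-[\beta]$. These spaces matter in elliptic theory because $I-\Delta$ maps $\Lambda^{\beta+2}$ onto $\Lambda^\beta$. For small $\beta$ this remains true when $\Delta u$ is replaced by any concave uniformly elliptic function of the Hessian $\nabla^2u$. That fact rests on the H\"older estimate of Krylov and Safonov \cite{KS}, the theorem of Evans \cite{Ev} and Krylov \cite{Kr}, and the perturbation theory of Safonov and Caffarelli (see \cite{CC}).

Let now $R\subset\RN$ be a root system with $|\alpha|^2=2$ for $\alpha\in R$. Denote by $R_+$ a positive subsystem and by $G$ the group generated by the reflections $\sigma_\alpha$. The Dunkl Laplacian \cite{Du} with multiplicity function $k\ge0$ is
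$$
\Delta_k=\Delta+\sum_{\alpha\in R}k(\alpha)\delta_\alpha,\qquad
\delta_\alpha u(x)=\frac{\partial_\alpha u(x)}{\langle\alpha,x\rangle}-\frac{u(x)-u(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}.
$$
Dziuba\'nski and Hejna \cite[Theorems 1.1 and 8.2]{DH} identified the Lipschitz spaces of the Dunkl--Poisson semigroup with the classical ones. Their results give, in particular, that
\begin{equation}\label{eq:DH}
I-\Delta_k:\Lambda^{\beta+2}\to\Lambda^\beta\quad\text{is an isomorphism for every }\beta>0.
\end{equation}
See \cite{He} for Dunkl--Schr\"odinger operators. These results are linear, and their proofs use the heat kernel of one fixed multiplicity function.

Our purpose is to develop the nonlinear theory. We call
$$
\cH u=\cH_Ru=\big(\nabla^2u,(\delta_\alpha u)_{\alpha\in R_+}\big)
$$
the \emph{extended Hessian}. It takes values in $\mathbb E_R=\operatorname{Sym}_N\times\mathbb R^{R_+}$. The group $G$ acts on this space by conjugating the matrix and permuting the pairs $\pm\alpha$. Fix $K\ge1$.

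\begin{definition}
A linear functional $\ell(Y,y)=\tr(AY)+\sum_{\alpha\in R_+}c_\alpha y_\alpha$ on $\mathbb E_R$ is \emph{admissible} if $K^{-1}I\le A\le KI$ and $0\le c_\alpha\le K$. A function $F:\mathbb E_R\to\mathbb R$ is \emph{elliptic} if $F(0)=0$ and for any $X,X'$ there is an admissible $\ell$ with $F(X)-F(X')=\ell(X-X')$.
\end{definition}

The infimum of any family of admissible functionals is concave and elliptic. So $F(\cH u)$ covers the Bellman operators for Dunkl processes \cite{RV} in which both the diffusion matrix and the multiplicity of each root are controlled. For $R=A_{N-1}$ this includes Dyson's Brownian motion with an uncertain repulsion between each pair of particles.

All functions below are real-valued. We write $\Lambda_G^\beta$ for the $G$-invariant functions in $\Lambda^\beta$, $\|\cdot\|_\beta$ for the norm of $\Lambda^\beta$, and $B_r$ for the ball of radius $r$ centered at $0$. The main result is the following.

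\begin{theorem}\label{teo:main}
There is $\beta_0=\beta_0(N,R,K)\in(0,1)$ with the following property. Let $F$ be concave, elliptic and $G$-invariant, and let $0<\beta<\beta_0$. Then $u\mapsto u-F(\cH u)$ is a bijection of $\Lambda_G^{\beta+2}$ onto $\Lambda_G^\beta$, and
\begin{equation}\label{eq:main}
C^{-1}\|u\|_{\beta+2}\le\|u-F(\cH u)\|_\beta\le C\|u\|_{\beta+2},\qquad C=C(N,R,K,\beta).
\end{equation}
If $F\in C^\infty$, the map is also a bijection for every non-integer $\beta>1$.
\end{theorem}

For $f\in\Lambda_G^\beta$, the resulting solution of $u-F(\cH u)=f$ is unique among all bounded $C^2$ functions, invariant or not. The core of the proof is an a priori estimate of Evans--Krylov type.

\begin{theorem}\label{teo:EK}
Let $F\in C^2$ be concave and elliptic, and let $0\le\kappa\le1$. If $u\in C^4(\overline B_1)$ is $G$-invariant and $F(\cH u)-\kappa u=f$, then
$$
\|u\|_{\Lambda^{\beta_0+2}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{C^2(B_1)}\big),\qquad C=C(N,R,K).
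$$
The same holds with both balls replaced by $\RN$, provided $u$ and its derivatives of order at most four are bounded.
\end{theorem}

For linear equations with arbitrary coefficients, no symmetry is required.

\begin{theorem}\label{teo:KS}
Let $u\in C^2(\overline B_1)$. Suppose that for every $x$ there is an admissible $\ell_x$ with $|\ell_x(\cH u(x))|\le m$. Then $\|u\|_{\Lambda^{\beta_0}(B_{1/2})}\le C(\|u\|_{L^\infty(B_1)}+m)$, where $C=C(N,R,K)$.
\end{theorem}

This gives a gradient estimate for invariant solutions without concavity (Corollary \ref{cor:gradient}). All constants are uniform as the multiplicities $c_\alpha$ tend to zero.

The classical proof of the Evans--Krylov theorem, its version in \cite{CS1}, and the nonlocal theorem of \cite{CS2} use translation invariance to show that second derivatives or differences of a solution are subsolutions. Here this fails, since $\delta_\alpha$ does not commute with translations. Nor is $\delta_\alpha$ of lower order, as the jump terms in \cite{MZ} are: it scales exactly like $\nabla^2$. On a Weyl chamber, the equation for an invariant function is a Neumann problem in a polyhedral cone with the critical drift $\sum_\alpha c_\alpha\alpha/\langle\alpha,x\rangle$. Drifts of this kind along a single wall arise for axially symmetric solutions \cite{NV} and for degenerate Monge--Amp\`ere equations \cite{JS}. We are not aware of earlier results of the above type for general root systems.

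Two observations replace translation invariance. First, the largest eigenvalue of $\nabla^2u$ on a $G$-invariant subspace behaves like a subsolution, although the individual second derivatives need not (Lemma \ref{lem:key}). The singular terms produced by differentiating the equation are absorbed by the drift, with nothing to spare. Second, on an irreducible subspace the symmetry forces all the eigenvalues to follow the largest one (Lemma \ref{lem:convex}). In the translation invariant case, convex functions of the eigenvalues serve as subsolutions in \cite{CY}.

Two limitations should be stated. The exponent $\beta_0$ comes from a compactness argument and is not explicit. We do not know whether Theorem \ref{teo:EK} holds for non-invariant solutions.

Part~\ref{part1} contains the tools that do not involve Dunkl operators. In Part~\ref{part2} we treat linear equations, where \eqref{eq:DH} is used, and then prove Theorem \ref{teo:EK}. Theorem \ref{teo:main} is deduced in the last section.

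\part{Estimates by touching paraboloids}\label{part1}

\section{Semiconcave and convex functions}

\subsection{A growth lemma}
A continuous function $U$ on $\overline B_4$ is \emph{semiconcave} if $U-C|x|^2$ is concave for some $C$. No estimate below depends on this $C$. We say that $P$ \emph{touches $U$ from below} at $x$ if $P\le U$ on all of $\overline B_4$ and $P(x)=U(x)$.

\begin{definition}
Let $K'\ge1$ and $\varepsilon>0$. The class $\mathcal S_{K'}(\varepsilon)$ consists of the semiconcave functions $U\ge0$ on $\overline B_4$ which have the following property at almost every $x\in B_4$. If a paraboloid
\begin{equation}\label{eq:paraboloid}
P(y)=h-\tfrac a2|y-v|^2,\qquad a\ge\varepsilon,\quad |v|\le1,
\end{equation}
touches $U$ from below at $x$, then there is a $C^2$ function $\psi\ge U$ with $\psi(x)=U(x)$ and $\nabla^2\psi(x)\le K'aI$.
\end{definition}

The next lemma is a weak form of the Krylov--Safonov estimate. We adapt the argument of Mooney \cite{Mo}. It suits nonlocal terms because it uses only paraboloids that lie below $U$ everywhere.

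\begin{lemma}\label{lem:growth}
For every $\tau>0$ there is $T=T(N,K',\tau)>1$ such that every $U\in\mathcal S_{K'}(\varepsilon)$ satisfies
$$
\big|\big\{x\in B_1:\ U(x)>T(\min\nolimits_{\overline B_1}U+\varepsilon)\big\}\big|\le\tau|B_1|.
$$
\end{lemma}

\begin{proof}
The class grows with $\varepsilon$. After dividing by $\min_{\overline B_1}U+\varepsilon$, we may therefore assume that $U\in\mathcal S_{K'}(1)$ and $\min_{\overline B_1}U\le1$.

Let $\mathcal P_n$ be the compact family of paraboloids \eqref{eq:paraboloid} with $1\le a\le2^n$, $h\ge0$ and $P\le U$. Each of them has $h\le1+2a$. Let $A_n$ be the set of points where a member of $\mathcal P_n$ touches $U$. These sets are compact and increase with $n$. At a contact point we have $U\le1+2^{n+1}$ and $|x-v|^2\le6$, so $A_n\subset B_{7/2}$. By semiconcavity, $U$ is differentiable at the points of $A_n$, and $\nabla U$ is Lipschitz on $A_n$.

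Fix $n$. For $y\in B_4$ choose $P_y\in\mathcal P_n$ with the largest value at $y$, and put $p_y=\nabla P_y(y)$. Adding the inequalities $P_{y'}(y')\ge P_y(y')$ and $P_y(y)\ge P_{y'}(y)$ gives
\begin{equation}\label{eq:monotone}
\langle p_y-p_{y'},y-y'\rangle\ge-2^n|y-y'|^2.
\end{equation}
For $y\in B_1\setminus A_n$ set $v_y=y+2^{-n-1}p_y$. This point lies on the segment from $y$ to the vertex of $P_y$, so $|v_y|\le1$. By \eqref{eq:monotone}, $|v_y-v_{y'}|\ge\frac12|y-y'|$. Hence the set of the points $v_y$ has outer measure at least $2^{-N}|B_1\setminus A_n|$.

Let $x$ minimize $U+2^n|\cdot-v_y|^2$ on $\overline B_4$. Then $x\in A_{n+1}$ and
$$
\nabla U(x)=2^{n+1}(v_y-x)=p_y+2^{n+1}(y-x).
$$
If $x$ belonged to $A_n$, we would have $\nabla U(x)=p_x$, and \eqref{eq:monotone} would force $x=y$. This is impossible, since $y\notin A_n$. Thus the image of $A_{n+1}\setminus A_n$ under $x\mapsto x+2^{-n-1}\nabla U(x)$ contains every $v_y$.

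By Aleksandrov's theorem and the hypothesis, $-I\le2^{-n-1}\nabla^2U\le K'I$ almost everywhere on $A_{n+1}$. The area formula now yields
$$
|B_1\setminus A_n|\le2^N(1+K')^N|A_{n+1}\setminus A_n|.
$$
Summation gives $|B_1\setminus A_n|\le C/n$. We take $T=1+2^{n+1}$ with $n$ large.
\end{proof}

\subsection{Convex functions with symmetry}
For a subspace $E\subset\RN$, let $\nabla_E$ and $\nabla^2_E$ denote the gradient and the Hessian along $E$. The proof of the next lemma uses Aleksandrov's gradient map.

\begin{lemma}\label{lem:convex}
Let a finite group $\Gamma\subset O(N)$ act trivially on $E^\perp$, and irreducibly and nontrivially on $E$. There is $c\in(0,1)$ with the following property. Suppose that $\phi_n\in C^2(\overline B_1)$ are $\Gamma$-invariant, $\phi_n\to\phi$ in $C^1$, and $0\le\nabla_E^2\phi_n\le CI$. If the least eigenvalue of $\nabla_E^2\phi_n$ tends to $0$ in measure on $B_1$, then $\nabla_E\phi=0$ on $B_c$.
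\end{lemma}

\begin{proof}
The orbit of a nonzero $p\in E$ spans $E$ and has sum zero. By compactness, there is $\gamma\in(0,1]$ such that $\max_{g\in\Gamma}\langle gp,y\rangle\ge\gamma|p||y|$ for all $p,y\in E$. Put $c=\gamma/4$.

Suppose that $\nabla_E\phi(z,z')\ne0$ at some $(z,z')\in B_c$, where $z\in E$ and $z'\in E^\perp$. There is $d>0$ such that $p=\nabla_E\phi_n(z,y')$ satisfies $|p|\ge d$ for all large $n$ and all $y'$ in a fixed neighborhood of $z'$. The function $\psi=\phi_n(\cdot,y')$ is convex and invariant, so $\psi(z)\ge\psi(0)$. Hence for $y\in E$ with $|y|=1/2$,
$$
\psi(y)\ge\psi(z)+\max_{g\in\Gamma}\langle gp,y-gz\rangle\ge\psi(0)+\gamma d/4.
$$
It follows that $\nabla\psi(\{|y|<1/2\})$ contains the ball of radius $\gamma d/2$ in $E$. So $\int_{|y|<1/2}\det\nabla^2\psi\,dy$ is bounded below by a positive constant. Integrating in $y'$, we contradict the fact that $\det\nabla_E^2\phi_n\to0$ in $L^1(B_1)$.
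\end{proof}

\subsection{Iteration}
We shall use the following standard fact \cite[Lemma 6.1]{Gi}. If $h\ge0$ is bounded on $[\frac12,1]$, $0<\vartheta<1$, and
\begin{equation}\label{eq:iteration}
h(s)\le\vartheta h(s')+m(s'-s)^{-q}\qquad\text{for }\tfrac12\le s<s'\le1,
\end{equation}
then $h(\frac12)\le C(\vartheta,q)m$.

\part{Elliptic equations in the Dunkl setting}\label{part2}

\section{Preliminaries}

\subsection{Notation}
We write $t_\alpha=t_\alpha(x)=\langle\alpha,x\rangle$, so that $\sigma_\alpha x=x-t_\alpha\alpha$. The hyperplanes $\{t_\alpha=0\}$ are the \emph{walls}. The H\"older seminorm on $\Omega$ is $[\,\cdot\,]_{\beta,\Omega}$, and we omit $\Omega$ when $\Omega=\RN$. Unless we say otherwise, constants depend only on $N$, $R$, $K$ and the exponents involved. Since $R$ has finitely many root subsystems, we choose all constants, and $\beta_0$, so that they work for each of them, the empty one included.

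The admissible functionals form a compact convex set. Hence the derivative of an elliptic $F\in C^1$ is admissible at every point, and locally uniform limits of elliptic functions are elliptic. Mollifying and subtracting a constant, we see that a concave, elliptic, $G$-invariant $F$ is a uniform limit of $C^\infty$ functions $F_n$ with the same three properties.

\subsection{The operators $\delta_\alpha$}
By Taylor's formula,
\begin{equation}\label{eq:Taylor}
\delta_\alpha u(x)=\int_0^1(1-s)\,\partial_\alpha^2u(x-st_\alpha\alpha)\,ds.
\end{equation}
This defines $\delta_\alpha u$ on the wall as well. It shows that $\delta_\alpha:\Lambda^{\beta+2}\to\Lambda^\beta$ is bounded, and that $\cH$ of a quadratic polynomial is constant. Also $\cH[r^{-2}u(r\,\cdot)](x)=\cH u(rx)$.

Let $u$ be $G$-invariant on $\Omega$, where $\Omega$ is $\RN$ or a ball $B_s$. Then $\partial_\alpha u=0$ on the wall of $\alpha$, and
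\begin{equation}\label{eq:average}
\delta_\alpha u(x)=\frac{\partial_\alpha u(x)}{t_\alpha}=\frac12\int_0^1\partial_\alpha^2u\big(x-\tfrac s2t_\alpha\alpha\big)\,ds.
\end{equation}
Differentiating $t_\alpha\delta_\alpha u=\partial_\alpha u$, we get off the wall
\begin{equation}\label{eq:derivatives}
\partial_\xi\delta_\alpha u=\frac{\partial_\alpha\partial_\xi u-\langle\alpha,\xi\rangle\delta_\alpha u}{t_\alpha},\qquad
\partial_\xi^2\delta_\alpha u=\frac{\partial_\alpha\partial_\xi^2u-2\langle\alpha,\xi\rangle\,\partial_\xi\delta_\alpha u}{t_\alpha}.
\end{equation}
Since $\partial_\xi u(x)-\partial_\xi u(\sigma_\alpha x)=\langle\alpha,\xi\rangle\partial_\alpha u(x)$, the first formula says that
\begin{equation}\label{eq:commute}
\partial_\xi\cH u=\cH\partial_\xi u\qquad\text{for invariant }u.
\end{equation}
Note that $\partial_\xi u$ is in general not invariant, so the difference terms are present on the right.

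Let $x^*$ be the projection of $x$ on the wall of $\alpha$. The matrix $\nabla^2u(x^*)$ commutes with $\sigma_\alpha$, so $\alpha$ is its eigenvector with eigenvalue $\delta_\alpha u(x^*)$. Thus the first numerator in \eqref{eq:derivatives} vanishes at $x^*$. Using \eqref{eq:average}, we obtain for $0<\beta<1$
\begin{equation}\label{eq:far}
|\nabla\delta_\alpha u(x)|\le C[\nabla^2u]_{\beta,\Omega}\,|t_\alpha|^{\beta-1}.
\end{equation}

\subsection{Choice of scale}
For $z\in\RN$, let $R_z=\{\alpha\in R:t_\alpha(z)=0\}$. This is a root system, and its reflection group $G_z$ fixes $z$.

\begin{lemma}\label{lem:scale}
For every $L\ge12$ there is $M$ with the following property. For all $x\in\RN$ and $r>0$ there are $z\in\RN$ and $\rho\in[r,Mr]$ such that $|x-z|+r\le\rho/L$, and $|t_\alpha|\ge L\rho/2$ on $B(z,4\rho)$ for all $\alpha\notin R_z$.
\end{lemma}

\begin{proof}
It suffices to achieve $|t_\alpha(z)|\ge L\rho$ for $\alpha\notin R_z$. Start with $z=x$ and $\rho=Lr$. If $0<|t_\alpha(z)|<L\rho$ for some $\alpha$, replace $z$ by its projection on $(R_z\cup\{\alpha\})^\perp$. This moves $z$ by at most $C_0L\rho$, where $C_0=C_0(R)$. Replace $\rho$ by $(1+C_0L^2)\rho$, so that $|x-z|+r\le\rho/L$ still holds. Each step increases the rank of $R_z$, so there are at most $N$ steps.
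\end{proof}

\subsection{Maximum principle}
Let $w\in C^2(\RN)$ be bounded, and let $\ell_x$ be admissible for each $x$. Then
\begin{equation}\label{eq:max}
\|w\|_{L^\infty}\le\sup_x|w(x)-\ell_x(\cH w(x))|.
\end{equation}
Indeed, let $\tau>0$. At a maximum point of $w-\tau|x|^2$, all components of the extended Hessian of this function are nonpositive. So $\ell_x(\cH w(x))\le C\tau$ there. Let $\tau\to0$, and repeat with $-w$.

Consequently, for elliptic $F$ and bounded $u,v\in C^2(\RN)$,
\begin{equation}\label{eq:comparison}
\|u-v\|_{L^\infty}\le\big\|(u-F(\cH u))-(v-F(\cH v))\big\|_{L^\infty}.
\end{equation}

\section{Linear equations}

\subsection{Arbitrary coefficients}

\begin{proof}[Proof of Theorem \ref{teo:KS}]
Let $0<\beta\le1/2$, $\frac12\le s<s'\le1$, and $S=[u]_{\beta,B_{s'}}$. Take $x,y\in B_s$ with $0<r=|x-y|\le(s'-s)/(5M)$. Let $z,\rho$ be given by Lemma \ref{lem:scale}, with $L$ to be chosen. Then $B(z,4\rho)\subset B_{s'}$. Put $\hat u(w)=u(z+\rho w)$.

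For $\alpha\notin R_z$ we have $\delta_\alpha u=\partial_\alpha u/t_\alpha+O(S|t_\alpha|^{\beta-2})$. Hence at each point of $B_4$ there are an admissible $\ell$ on $\mathbb E_{R_z}$ and a vector $b$, $|b|\le C$, such that
$$
|\ell(\cH_{R_z}\hat u)+\partial_b\hat u|\le\varepsilon:=C(\rho^2m+S\rho^\beta/L).
$$
We may assume $\varepsilon>0$. Let $U$ be one of the functions $U_+=\hat u-\min_{\overline B_4}\hat u$ and $U_-=\max_{\overline B_4}\hat u-\hat u$. Suppose that a paraboloid \eqref{eq:paraboloid} touches $U$ from below at a point of $B_4$. At that point $|\nabla U|\le5a$ and $\nabla^2U\ge-aI$. Since $B_4$ is $G_z$-invariant, also $\delta_\alpha U\ge\delta_\alpha P=-a$ for $\alpha\in R_z$. The differential inequality then gives $\nabla^2U\le K'aI$. So $U_\pm\in\mathcal S_{K'}(\varepsilon)$, with $K'$ independent of $L$.

By Lemma \ref{lem:growth} with $\tau=1/3$, there is a point where both bounds $U_\pm\le T(\min_{\overline B_1}U_\pm+\varepsilon)$ hold. Adding them gives
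$$
\osc_{B_1}\hat u\le(1-1/T)\osc_{B_4}\hat u+2\varepsilon.
$$
Therefore
$$
|u(x)-u(y)|\le(1-1/T+C/L)(8M)^\beta Sr^\beta+CM^2r^2m.
$$
Choose first $L$ large and then $\beta$ small, so that the factor in front of $Sr^\beta$ is some $\vartheta<1$. For the remaining pairs $x,y$ we use $|u(x)-u(y)|\le2\|u\|_{L^\infty}$. Thus $h(s)=[u]_{\beta,B_s}$ satisfies \eqref{eq:iteration} with $q=\beta$ and with $C(\|u\|_{L^\infty}+m)$ in place of $m$. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:gradient}
Let $F\in C^1$ be elliptic, not necessarily concave. If $u\in C^3(\overline B_1)$ is $G$-invariant and $F(\cH u)=f$, then
$$
\|\nabla u\|_{\Lambda^{\beta_0}(B_{1/2})}\le C\big(\|\nabla u\|_{L^\infty(B_1)}+\|\nabla f\|_{L^\infty(B_1)}\big).
$$
\end{corollary}

\begin{proof}
By \eqref{eq:commute}, $dF(\cH u)(\cH\partial_\xi u)=\partial_\xi f$. Apply Theorem \ref{teo:KS} to $\partial_\xi u$.
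\end{proof}

\subsection{Coefficients in $\Lambda^\gamma$}

\begin{proposition}\label{prop:linear}
Let $\gamma>0$ be a non-integer. Let $\cL u(x)=\ell_x(\cH u(x))$, where the functionals $\ell_x$ are admissible, have coefficients in $\Lambda^\gamma$, and satisfy $\ell_{gx}(gX)=\ell_x(X)$ for $g\in G$. Then $I-\cL$ is an isomorphism of $\Lambda^{\gamma+2}$ onto $\Lambda^\gamma$, and of $\Lambda_G^{\gamma+2}$ onto $\Lambda_G^\gamma$. The norm of its inverse is bounded in terms of $N,R,K,\gamma$ and the norms of the coefficients.
\end{proposition}

\begin{proof}
For $z\in\RN$ consider the frozen operator
$$
\cL_z=\tr(A(z)\nabla^2)+\sum_{\alpha\in R_z\cap R_+}c_\alpha(z)\delta_\alpha.
$$
The matrix $A(z)$ commutes with $G_z$, so $A(z)\alpha=a_\alpha\alpha$ for $\alpha\in R_z$. The substitution $x=A(z)^{1/2}w$ turns $\cL_z$ into the Dunkl Laplacian of $R_z$ with the $G_z$-invariant multiplicity $k(\alpha)=c_\alpha(z)/(2a_\alpha)$. By \eqref{eq:DH},
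\begin{equation}\label{eq:frozen}
\|v\|_{\gamma+2}\le C\big(\|\cL_zv\|_\gamma+\|v\|_\gamma\big).
\end{equation}
The constant in \eqref{eq:DH} is locally uniform in $k$, because the operators $\delta_\alpha$ are bounded. As $0\le k\le K^2$, the constant in \eqref{eq:frozen} does not depend on $z$.

Fix a small $r$. Given $x$, take $z,\rho$ from Lemma \ref{lem:scale} with $L=12$. Let $\chi$ be a smooth cutoff function, radial about $z$, equal to $1$ on $B(z,\rho)$ and supported in $B(z,2\rho)$. For $\alpha\in R_z$ we have $\delta_\alpha(\chi u)=\chi\delta_\alpha u+u\,\delta_\alpha\chi$. For $\alpha\notin R_z$ the operator $\chi\delta_\alpha$ is of first order, with norm at most $C_r$ from $\Lambda^{\gamma+1}$ to $\Lambda^\gamma$. On the support of $\chi$, the coefficients of $\cL$ oscillate by at most $Cr^{\min(\gamma,1)}$. So \eqref{eq:frozen} gives
$$
\|\chi u\|_{\gamma+2}\le C_r\|\cL u\|_\gamma+Cr^{\min(\gamma,1)}\|u\|_{\gamma+2}+C_r\|u\|_{C^{[\gamma]+2}}.
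$$
Since $\chi=1$ on $B(x,r)$ and $x$ is arbitrary, the same bound holds for $\|u\|_{\gamma+2}$.

For small $r$ the middle term is absorbed. Interpolation and \eqref{eq:max} then yield $\|u\|_{\gamma+2}\le C\|u-\cL u\|_\gamma$. This holds uniformly for the operators $(1-\tau)\Delta+\tau\cL$, $0\le\tau\le1$, so the method of continuity applies. Finally, $\cL$ commutes with the action of $G$, and hence so does $(I-\cL)^{-1}$.
\end{proof}

\section{Second derivatives}

\subsection{Approximate solutions}
The following definition records what remains of the equation after we rescale and discard the distant walls.

\begin{definition}\label{def:approx}
A $G$-invariant function $u\in C^4(\overline B_4)$ is an \emph{$\varepsilon$-solution} if the following two conditions hold.
\begin{enumerate}[\rm(a)]
\item For all $x,y\in B_4$ there is an admissible $\ell$ with $\ell(\cH u(x)-\cH u(y))\ge-\varepsilon$.
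\item For every $x\in B_4$ there are an admissible $\ell$ and a vector $b$, $|b|\le1$, such that
$$
\ell(\partial_\xi^2\cH u(x))+\partial_b\partial_\xi^2u(x)\ge-\varepsilon\qquad\text{for all unit vectors }\xi.
$$
\end{enumerate}
\end{definition}

This property is preserved by adding an invariant polynomial of degree at most two. It is also preserved by the dilations $u\mapsto r^{-2}u(r\,\cdot)$ with $0<r\le1$. For a nonzero subspace $E$, let $\Phi_E[u](x)$ be the largest eigenvalue of $\nabla_E^2u(x)$.

\begin{lemma}\label{lem:key}
There is $K'=K'(N,R,K)$ with the following property. If $u$ is an $\varepsilon$-solution, $E$ is a $G$-invariant subspace, and $m=\max_{\overline B_4}\Phi_E[u]$, then $m-\Phi_E[u]\in\mathcal S_{K'}(\varepsilon)$.
\end{lemma}

\begin{proof}
Put $\phi=\frac m2|x|^2-u$ and $U=m-\Phi_E[u]$. Then $U$ is the minimum of $\partial_\xi^2\phi$ over the unit vectors $\xi\in E$. It is nonnegative, semiconcave and $G$-invariant.

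Let a paraboloid \eqref{eq:paraboloid} touch $U$ from below at a point $x\in B_4$ lying on no wall. Let $\xi$ realize the minimum at $x$, and set $\psi=\partial_\xi^2\phi$. Then $P\le U\le\psi$, with equalities at $x$. So $\nabla\psi(x)=\nabla P(x)$ and $\nabla^2\psi(x)\ge-aI$. We claim that
\begin{equation}\label{eq:claim}
\partial_\xi^2\delta_\alpha\phi(x)\ge-a\qquad\text{for all }\alpha\in R.
\end{equation}

Write $t=t_\alpha(x)$ and $\theta=\langle\alpha,\xi\rangle^2\in[0,2]$. By the invariance of $U$,
$$
P(x)=U(\sigma_\alpha x)\ge P(\sigma_\alpha x)=P(x)-t\,\partial_\alpha P(x)-at^2,
$$
that is,
\begin{equation}\label{eq:drift}
\partial_\alpha P(x)/t\ge-a.
\end{equation}
Since $E$ is invariant under $\sigma_\alpha$, either $\alpha\perp E$ or $\alpha\in E$. In the first case, \eqref{eq:claim} follows at once from \eqref{eq:derivatives} and \eqref{eq:drift}.

Let $\alpha\in E$. As $\xi$ is an eigenvector of $\nabla_E^2\phi(x)$, we have $\partial_\alpha\partial_\xi\phi(x)=\langle\alpha,\xi\rangle P(x)$. So \eqref{eq:derivatives} becomes
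$$
\partial_\xi^2\delta_\alpha\phi(x)=\frac{\partial_\alpha P(x)}t+\frac{2\theta}{t^2}\big(\delta_\alpha\phi(x)-P(x)\big).
$$
Moreover $\frac12\partial_\alpha^2\phi\ge U\ge P$ on $B_4$. By \eqref{eq:average},
$$
\delta_\alpha\phi(x)\ge\int_0^1P\big(x-\tfrac s2t\alpha\big)\,ds=P(x)-\frac t4\,\partial_\alpha P(x)-\frac{at^2}{12}.
$$
Using \eqref{eq:drift} and $\theta\le2$, we conclude that
$$
\partial_\xi^2\delta_\alpha\phi(x)\ge\Big(1-\frac\theta2\Big)\frac{\partial_\alpha P(x)}t-\frac{\theta a}6\ge-a.
$$
This proves \eqref{eq:claim}.

Now condition (b), together with $|\nabla P(x)|\le5a$ and $\varepsilon\le a$, gives
$$
\tr(A\nabla^2\psi(x))\le\varepsilon+5a+K|R_+|a\le Ca.
$$
Since $\nabla^2\psi(x)\ge-aI$ and $K^{-1}I\le A\le KI$, it follows that $\nabla^2\psi(x)\le K'aI$.
\end{proof}

\subsection{Decay of the Hessian at the vertex}

\begin{proposition}\label{prop:decay}
There are $\varepsilon_0,\eta\in(0,1)$ with the following property. If $u$ is an $\varepsilon_0$-solution with $\nabla^2u(0)=0$ and $\|\nabla^2u\|\le1$ on $B_4$, then $\|\nabla^2u\|\le1/8$ on $B_\eta$.
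\end{proposition}

\begin{proof}
Suppose not. Then there are $\frac1n$-solutions $u_n$ with $\nabla^2u_n(0)=0$ and $\|\nabla^2u_n\|\le1$, and points $|z_n|\le4^{-2n}$, such that
\begin{equation}\label{eq:contra}
\|\nabla^2u_n(z_n)\|>1/8.
\end{equation}
The affine Taylor polynomial of $u_n$ at $0$ is invariant, so we may assume that it vanishes.

Write $\RN=V_0\oplus V_1\oplus\dots\oplus V_p$, where $V_0=R^\perp$ and $V_1,\dots,V_p$ are spanned by the irreducible components of $R$. Fix an orthonormal basis $\{e_i\}$ of $V_0$. Let $\mathcal E$ consist of $V_1,\dots,V_p$ and the lines spanned by the vectors $e_i$ and $e_i+e_j$. All members of $\mathcal E$ are $G$-invariant.

\smallskip
\emph{Step 1: choice of a scale.} For $E\in\mathcal E$, the maximum of $\Phi_E[u_n]$ over the closed ball of radius $4^{1-i}$ lies in $[0,1]$ and is nonincreasing in $i$. So there is $i\in\{0,\dots,n-1\}$ at which none of these maxima drops by more than $|\mathcal E|/n$. After dilating $u_n$ by the factor $4^{-i}$, we still have \eqref{eq:contra} with $z_n\to0$, and in addition
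$$
m_{E,n}:=\max_{\overline B_4}\Phi_E[u_n]\le\max_{\overline B_1}\Phi_E[u_n]+|\mathcal E|/n.
$$
By Lemmas \ref{lem:key} and \ref{lem:growth},
\begin{equation}\label{eq:measure}
m_{E,n}-\Phi_E[u_n]\to0\quad\text{in measure on }B_1,\qquad E\in\mathcal E.
\end{equation}
Passing to a subsequence, we may assume that $m_{E,n}\to m_E$ and $u_n\to u$ in $C^1(\overline B_4)$.

\smallskip
\emph{Step 2: the limit is quadratic near $0$.} Let $E=V_j$ with $j\ge1$. By \eqref{eq:measure}, Lemma \ref{lem:convex} applies to $\phi_n=\frac12m_{E,n}|x|^2-u_n$ and the reflection group of the corresponding component. So on a ball $B_c$, the gradient $\nabla_Eu(x)$ is $m_E$ times the projection of $x$ on $E$. The matrices $\nabla_E^2\phi_n$ are nonnegative, bounded, and tend weakly to $0$ on $B_c$. Taking traces, we see that they tend to $0$ in $L^1(B_c)$, and hence in $L^2(B_c)$.

For the lines in $\mathcal E$, \eqref{eq:measure} and polarization show that $\nabla^2_{V_0}u_n$ tends to a constant matrix in $L^2(B_c)$.

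Therefore $u$ coincides on $B_c$ with an invariant quadratic form $Q$, and $v_n=u_n-Q$ satisfies $\Delta v_n\to0$ in $L^2(B_c)$. Also $v_n\to0$ in $C^1(B_c)$. The interior $W^{2,2}$ estimate for the Laplacian gives
\begin{equation}\label{eq:L2}
\nabla^2v_n\to0\quad\text{in }L^2(B_{c/2}).
\end{equation}

\smallskip
\emph{Step 3: a pointwise upper bound.} Put
$$
\mu_n(r)=\max_{\overline B_r}\Phi_{\RN}[v_n],\qquad\mu(r)=\limsup_{n\to\infty}\mu_n(r)\ge0.
$$
Fix $r\le c/2$. Apply Lemma \ref{lem:key} with $E=\RN$, and Lemma \ref{lem:growth} with $\tau=1/2$, to the $\frac1n$-solution $r^{-2}v_n(r\,\cdot)$. We find that on at least half of $B_r$,
$$
\mu_n(4r)-\Phi_{\RN}[v_n]\le T\big(\mu_n(4r)-\mu_n(r)+1/n\big).
$$
By \eqref{eq:L2}, this set contains points at which $\Phi_{\RN}[v_n]=o(1)$. Hence $\mu(r)\le(1-1/T)\mu(4r)$, and so $\mu(r)\to0$ as $r\to0$.

\smallskip
\emph{Step 4: a pointwise lower bound.} Fix $r\le c/2$. The functions $\delta_\alpha v_n=\partial_\alpha v_n/t_\alpha$ tend to $0$ locally uniformly off the walls in $B_c$. Together with \eqref{eq:L2}, this gives points $y_n\in B_r$ with $\cH v_n(y_n)\to0$. By condition (a), for each $x\in B_r$ there is an admissible $\ell$ with $\ell(\cH v_n(x))\ge-o(1)$, uniformly in $x$.

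On the other hand, $\nabla^2v_n\le\mu_n(r)I$ on $B_r$, and $\delta_\alpha v_n\le\mu_n(r)$ there by \eqref{eq:average}. It follows that $\|\nabla^2v_n\|\le C\mu(r)+o(1)$ on $B_r$. For large $n$ we obtain
$$
\|\nabla^2u_n(z_n)\|=\|\nabla^2v_n(z_n)-\nabla^2v_n(0)\|\le2C\mu(r)+o(1).
$$
For small $r$ this contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:EK}}
Put $g=F(\cH u)=\kappa u+f$. Let $0<\beta\le1/2$, $\frac12\le s<s'\le1$, $\Omega=B_{s'}$, and $S=[\nabla^2u]_{\beta,\Omega}$. Take $x,y\in B_s$ with $0<r=|x-y|\le(s'-s)/(5M)$, and let $z,\rho$ be given by Lemma \ref{lem:scale}. Then $B(z,4\rho)\subset\Omega$ and $\rho\le1$.

Let $Q_z$ be the Taylor polynomial of order two of $u$ at $z$. It is $G_z$-invariant. Set
$$
\omega=S(4\rho)^\beta+L\rho\|g\|_{C^2(\Omega)},\qquad
\hat u(w)=\frac{(u-Q_z)(z+\rho w)}{\rho^2\omega}.
$$
We may assume $\omega>0$. Then $\hat u$ is $G_z$-invariant, $\nabla^2\hat u(0)=0$, and $\|\nabla^2\hat u\|\le1$ on $B_4$. We show that $\hat u$ is an $\varepsilon_0$-solution for the root system $R_z$ if $L$ is large.

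For $x',y'\in B(z,4\rho)$, ellipticity gives an admissible $\ell$ with
$$
\ell(\cH u(x')-\cH u(y'))=g(x')-g(y').
$$
By \eqref{eq:far}, each root $\alpha\notin R_z$ contributes at most $CS\rho(L\rho)^{\beta-1}$ to the left side. So condition (a) holds for $\hat u$ with
$$
\varepsilon=C\omega^{-1}\big(\rho\|g\|_{C^2(\Omega)}+S\rho^\beta L^{\beta-1}\big)\le CL^{-1/2}.
$$

Next, differentiating the equation twice and using concavity, we get
$$
dF(\cH u)(\partial_\xi^2\cH u)\ge\partial_\xi^2g.
$$
For $\alpha\notin R_z$, formulas \eqref{eq:derivatives} and \eqref{eq:far} give
$$
\partial_\xi^2\delta_\alpha u=\partial_\alpha\partial_\xi^2u/t_\alpha+O\big(S(L\rho)^{\beta-2}\big)\quad\text{on }B(z,4\rho).
$$
So condition (b) holds with $b=\rho\sum_{\alpha\in R_+\setminus R_z}c_\alpha\alpha/t_\alpha$, $|b|\le C/L$, and with
$$
\varepsilon=C\omega^{-1}\rho^2\big(\|g\|_{C^2(\Omega)}+S(L\rho)^{\beta-2}\big)\le CL^{-1/2}.
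$$

The constants here do not depend on $\beta\le1/2$. Fix $L>1/\eta$ so large that $CL^{-1/2}\le\varepsilon_0$ and $C/L\le1$. This also fixes $M$. Since $x,y\in B(z,\eta\rho)$, Proposition \ref{prop:decay} gives
$$
\|\nabla^2u(x)-\nabla^2u(y)\|\le\omega/4\le\tfrac14(4M)^\beta Sr^\beta+Cr\|g\|_{C^2(\Omega)}.
$$
Now let $\beta$ be so small that $(4M)^\beta\le2$. Estimating the remaining pairs $x,y$ trivially, we arrive at
$$
[\nabla^2u]_{\beta,B_s}\le\tfrac12[\nabla^2u]_{\beta,B_{s'}}+C(s'-s)^{-\beta}\|u\|_{C^2(B_{s'})}+C\|f\|_{C^2(B_1)}.
$$

We use the interpolation inequality
$$
\|u\|_{C^2(B_{s'})}\le\tau[\nabla^2u]_{\beta,B_{s'}}+C\tau^{-2/\beta}\|u\|_{L^\infty(B_1)},
$$
with $\tau$ a small multiple of $(s'-s)^\beta$. Then $h(s)=[\nabla^2u]_{\beta,B_s}$ satisfies \eqref{eq:iteration} with $\vartheta=3/4$, $q=2+\beta$ and $m=C(\|u\|_{L^\infty(B_1)}+\|f\|_{C^2(B_1)})$. This proves the local estimate.

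For the global estimate take $\Omega=\RN$ and $r\le1/M$. Then $S<\infty$, and $S$ is absorbed directly.

Both this proof and that of Theorem \ref{teo:KS} work for every sufficiently small $\beta$. We fix one such value as $\beta_0$. \qed

\section{Proof of Theorem \ref{teo:main}}

Throughout this section, $F$ is concave, elliptic and $G$-invariant.

\subsection{Smooth data}

\begin{lemma}\label{lem:bootstrap}
Let $F\in C^\infty$, let $\gamma>1$ be a non-integer, and let $0<\beta<1$. If $u\in\Lambda_G^{\gamma+2}$ and $u-F(\cH u)=f$, then $\|u\|_{\gamma+2}$ is bounded in terms of $F$, $\|u\|_{\beta+2}$ and $\|f\|_\gamma$.
\end{lemma}

\begin{proof}
Let $\cL$ be the operator with $\ell_x=dF(\cH u(x))$. Since $F$ and $u$ are invariant, $\ell_{gx}(gX)=\ell_x(X)$. By \eqref{eq:commute}, $(I-\cL)\partial_\xi u=\partial_\xi f$.

Let $s\le\gamma-1$ be a positive non-integer. A bound for $\|u\|_{s+2}$ controls the coefficients of $\cL$ in $\Lambda^s$. By Proposition \ref{prop:linear}, it therefore controls $\|u\|_{s+3}$. Starting from $s=\min(\beta,\gamma-1)$, we reach $s=\gamma-1$ in finitely many steps.
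\end{proof}

\begin{proposition}\label{prop:smooth}
Let $F\in C^\infty$, and let $\gamma>2$ be a non-integer. For every $f\in\Lambda_G^\gamma$, the equation $u-F(\cH u)=f$ has a solution $u\in\Lambda_G^{\gamma+2}$.
\end{proposition}

\begin{proof}
For $0\le\tau\le1$ put $F_\tau(Y,y)=\tau F(Y,y)+(1-\tau)\tr Y$. The set of $\tau$ for which $u-F_\tau(\cH u)=f$ is solvable in $\Lambda_G^{\gamma+2}$ contains $0$. It is open by Proposition \ref{prop:linear} and the implicit function theorem.

By \eqref{eq:comparison}, the solutions satisfy $\|u\|_{L^\infty}\le\|f\|_{L^\infty}$. They are bounded in $\Lambda^{\beta_0+2}$ by Theorem \ref{teo:EK}, and then in $\Lambda^{\gamma+2}$ by Lemma \ref{lem:bootstrap}, uniformly in $\tau$. By the Arzel\`a--Ascoli theorem the set is closed, so it contains $1$.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{prop:Liouville}
Let $0<\beta<\beta_0$. Suppose that $u\in C^2(\RN)$ is $G$-invariant, $F(\cH u)=0$, and $\|\nabla^2u(x)\|\le C(1+|x|)^\beta$. Then $\nabla^2u$ is constant.
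\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:rough}
[\nabla^2u]_{\beta_0,B_{1/2}}\le C\|u\|_{C^2(B_2)}.
\end{equation}
Let $\chi\in C_c^\infty(\RN)$ be radial and equal to $1$ on $B_2$. The function $g=\chi u-F(\cH(\chi u))$ is continuous and invariant. It has compact support by \eqref{eq:average}, and $g=u$ on $B_2$.

Let $g_n$ be radial mollifications of $g$, and let $F_n\to F$ be the smooth approximations from Section 3.1. Proposition \ref{prop:smooth} gives invariant solutions $v_n\in C^4$ of $v_n-F_n(\cH v_n)=g_n$. By \eqref{eq:comparison}, $v_n\to\chi u$ uniformly. Since $\|g_n\|_{C^2(B_1)}\le\|u\|_{C^2(B_2)}$, Theorem \ref{teo:EK} applied to $v_n$ yields \eqref{eq:rough} in the limit.

For $\rho\ge1$, the function $\rho^{-2}u(\rho\,\cdot)$ solves the same equation, and its norm in $C^2(B_2)$ is $O(\rho^\beta)$. So \eqref{eq:rough} gives $[\nabla^2u]_{\beta_0,B_{\rho/2}}=O(\rho^{\beta-\beta_0})$. Let $\rho\to\infty$.
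\end{proof}

\subsection{Data in $\Lambda^\beta$}
We pass from the Liouville theorem to a Schauder estimate by the blow-up method of Simon \cite{Si}, in the form used for concave equations by Serra \cite{Se}.

\begin{proposition}\label{prop:Schauder}
Let $0<\beta<\beta_0$. Then $[\nabla^2u]_\beta\le C[F(\cH u)]_\beta$ for all $u\in\Lambda_G^{\beta+2}$, with $C=C(N,R,K,\beta)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $F_n$ and $u_n$ as in the statement with
$$
S_n:=[\nabla^2u_n]_\beta>n[F_n(\cH u_n)]_\beta.
$$
Choose $x_n\ne y_n$ such that, with $r_n=|x_n-y_n|$ and $\omega_n=S_nr_n^\beta$,
\begin{equation}\label{eq:nondeg}
\|\nabla^2u_n(x_n)-\nabla^2u_n(y_n)\|\ge\omega_n/2.
\end{equation}
Along a subsequence, each ratio $|t_\alpha(x_n)|/r_n$ either stays bounded or tends to infinity. The roots with bounded ratio form a set $R'$ with $R'=R\cap\operatorname{span}R'$. So $R'$ is a root system. Let $G'$ be its reflection group, and let $z_n$ be the projection of $x_n$ on $(R')^\perp$. Then $|x_n-z_n|\le Cr_n$.

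With $Q_n$ the Taylor polynomial of order two of $u_n$ at $z_n$, put
$$
v_n(w)=\frac{(u_n-Q_n)(z_n+r_nw)}{r_n^2\omega_n}.
$$
These functions are $G'$-invariant, vanish at $0$ together with their first and second derivatives, and satisfy $[\nabla^2v_n]_\beta=1$. A subsequence converges in $C^2_{\rm loc}$ to a function $v$ with $\|\nabla^2v(w)\|\le|w|^\beta$. By \eqref{eq:nondeg}, $\nabla^2v$ is not constant.

Regard $\mathbb E_{R'}$ as a subspace of $\mathbb E_R$. The point $X_n=\cH u_n(z_n)$ is fixed by $G'$. Hence the functions
$$
\widetilde F_n(X)=\omega_n^{-1}\big(F_n(X_n+\omega_nX)-F_n(X_n)\big),\qquad X\in\mathbb E_{R'},
$$
are concave, elliptic and $G'$-invariant. A subsequence converges locally uniformly to a function $\widetilde F$ with the same properties.

For $\alpha\notin R'$, estimate \eqref{eq:far} shows that $\delta_\alpha u_n(z_n+r_nw)-\delta_\alpha u_n(z_n)=o(\omega_n)$, locally uniformly in $w$. Therefore
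$$
\cH u_n(z_n+r_nw)=X_n+\omega_n\cH_{R'}v_n(w)+o(\omega_n).
$$
Since $|F_n(\cH u_n(z_n+r_nw))-F_n(X_n)|\le\omega_n|w|^\beta/n$, we conclude that $\widetilde F(\cH_{R'}v)=0$. This contradicts Proposition \ref{prop:Liouville} for the root system $R'$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{teo:main}]
Let $0<\beta<\beta_0$, $u\in\Lambda_G^{\beta+2}$ and $f=u-F(\cH u)$. Since $F$ is Lipschitz and invariant, \eqref{eq:Taylor} gives $f\in\Lambda_G^\beta$ and the second inequality in \eqref{eq:main}.

By \eqref{eq:comparison}, the map is injective and $\|u\|_{L^\infty}\le\|f\|_{L^\infty}$. By Proposition \ref{prop:Schauder}, $[\nabla^2u]_\beta\le C([u]_\beta+[f]_\beta)$. Interpolation now gives the first inequality in \eqref{eq:main}.

To prove surjectivity, let $f\in\Lambda_G^\beta$. Take radial mollifications $f_n$ of $f$ and smooth approximations $F_n$ of $F$. Proposition \ref{prop:smooth} gives invariant solutions of $u_n-F_n(\cH u_n)=f_n$, and by \eqref{eq:main} they are bounded in $\Lambda^{\beta+2}$. A subsequence converges in $C^2_{\rm loc}$ to some $u\in\Lambda_G^{\beta+2}$. By \eqref{eq:Taylor}, also $\cH u_n\to\cH u$ locally uniformly. Hence $u-F(\cH u)=f$.

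Finally, let $F\in C^\infty$ and let $\beta>1$ be a non-integer. The map sends $\Lambda_G^{\beta+2}$ injectively into $\Lambda_G^\beta$. Given $f\in\Lambda_G^\beta$, repeat the approximation with $F_n=F$, choosing $u_n\in\Lambda_G^{\gamma+2}$ for some non-integer $\gamma>\max(\beta,2)$. By \eqref{eq:main}, the $u_n$ are bounded in $\Lambda^{2+\beta_0/2}$. By Lemma \ref{lem:bootstrap}, they are bounded in $\Lambda^{\beta+2}$. So the limit belongs to $\Lambda_G^{\beta+2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CS1} L. Caffarelli and L. Silvestre, \emph{On the Evans--Krylov theorem}, Proc. Amer. Math. Soc. 138 (2010), 263--265.

\bibitem{CS2} L. Caffarelli and L. Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011), 1163--1187.

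\bibitem{CY} L. A. Caffarelli and Y. Yuan, \emph{A priori estimates for solutions of fully nonlinear equations with convex level set}, Indiana Univ. Math. J. 49 (2000), 681--695.

\bibitem{Du} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, \emph{On Lipschitz spaces in the Dunkl setting -- semigroup approach}, arXiv:2408.12399.

\bibitem{Ev} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. 35 (1982), 333--363.

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{He} A. Hejna-\L y\.zwa, \emph{On Lipschitz spaces, semigroup transference, and heat kernel derivative estimates in Dunkl--Schr\"odinger analysis}, arXiv:2608.27714.

\bibitem{JS} Y. Jhaveri and O. Savin, \emph{On the regularity of optimal transports between degenerate densities}, arXiv:2105.04312.

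\bibitem{Kr} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 487--523.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Mo} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, arXiv:1811.04914.

\bibitem{MZ} C. Mou and Y. Zhang, \emph{Regularity theory for second order integro-PDEs}, arXiv:1809.05589.

\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, \emph{On axially symmetric solutions of fully nonlinear elliptic equations}, arXiv:1003.0032.

\bibitem{RV} M. R\"osler and M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. 21 (1998), 575--643.

\bibitem{Se} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, arXiv:1405.0930.

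\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\end{thebibliography}

\end{document}
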